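\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{boxedminipage}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\hstar}{H^{*}}
\newcommand{\dstar}{d^{*}}
\newcommand{\denm}{\texttt{DEN-M}}

\title{Density under a Co-Matroid Constraint: One Basis Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a monotone supermodular function and $\calM$ a matroid on the same
universe. Chakaravarthy, Modani, Natarajan, Roy and Sabharwal gave a
$2$-approximation for maximizing the density $f(S)/|S|$ over the sets $S$ whose
complement is independent in $\calM$. We give a half-page proof of their theorem.
The algorithm takes the complement $B$ of an arbitrary basis and returns the densest
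superset of $B$. Adding $B$ to an optimal solution does not decrease its value and
at most doubles its size, and this gives the factor $2$. The only result cited in
the proof is that submodular functions can be minimized in polynomial time. The same
argument gives the factor $2$ for a knapsack covering constraint and for two
co-matroid constraints.
\end{abstract}

\section{Introduction}

Let $U$ be a universe of $n\geqslant 1$ elements, and let
$f:2^U\to\mathbb{R}_{\geqslant 0}$ be a \emph{monotone supermodular} function with
$f(\emptyset)=0$. The \emph{density} of a nonempty set $S$ is $d(S)=f(S)/|S|$.
A matroid $\calM=(U,\calI)$ imposes a \emph{co-matroid constraint}: $S$ is
\emph{feasible} when its complement $\overline{S}$ lies in $\calI$. The {\denm}
problem asks for a nonempty feasible set of maximum density, where $f$ is given by a
value oracle and $\calM$ by an independence oracle.

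The purpose of this paper is to give a simple proof of the main theorem of
Chakaravarthy, Modani, Natarajan, Roy and Sabharwal~\cite{cmnrs}.

\begin{theorem}
\label{main.thm}
For every monotone supermodular $f$ and every matroid $\calM$, the {\denm} problem
can be approximated within a factor of $2$ in deterministic polynomial time.
\end{theorem}

Our algorithm makes $n$ independence queries and solves at most $n$ unconstrained
supermodular maximization problems.

\subsection{Comparison to Earlier Proofs}

The problem originates in graph density, where $f(S)=|E(S)|$ counts the edges
induced by $S$. The constraint $|S|\geqslant k$ gives the densest at-least-$k$
subgraph problem. For this problem, Andersen and Chellapilla~\cite{ac09} obtained
the factor $3$, and Andersen~\cite{andersen07} and Khuller and Saha~\cite{ks09}
obtained the factor $2$. Chekuri, Quanrud and Torres~\cite{cqt22} proved the factor
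$2$ for supermodular $f$ under the same constraint. For lower bounds on the parts of
a vertex partition, Gajewar and Das Sarma~\cite{gs12} obtained the factor $3$.

The proof of Theorem~\ref{main.thm} in~\cite{cmnrs} builds a chain of sets by
repeatedly adding a set of largest marginal density. It completes every member of
the chain to a feasible set and returns the best completion. The analysis locates
the point where the marginal density drops below half the optimal density $\dstar$.
It then uses two inductions and an uncrossing inequality to bound the value of the
set at that point.

The shortest earlier argument that we know is Andersen's~\cite{andersen07}. He shows
that for $\alpha=\dstar/2$, a maximizer of $|E(S)|-\alpha|S|$, padded to $k$
vertices if necessary, has density at least $\dstar/2$. Since $\dstar$ is unknown,
he computes maximizers for \emph{all} $\alpha$ with the parametric flow algorithm
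of~\cite{ggt89}, pads each of them, and returns the best. His argument is written
for graphs. It can be adapted to {\denm} by using parametric submodular minimization
and computing a smallest feasible completion of each maximizer.

Both of these proofs optimize first and restore feasibility afterwards. We reverse
the order, which simplifies the proof in three ways:
\begin{itemize}
\item \emph{Algorithm:} There is no family of candidates to construct, complete and
compare. We compute one basis and one densest superset.
\item \emph{Analysis:} There is no threshold depending on the unknown optimum. The
guarantee is a single line, inequality~\eqref{eq:main}, and uses only that $f$ is
nonnegative and monotone.
\item \emph{Tools:} No parametric algorithm, density decomposition or linear program
is needed. Supermodularity serves only to implement one line of the algorithm.
\end{itemize}

\subsection{Other Results}

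\noindent\emph{Upward Monotone Constraints:}
The matroid serves only to supply a smallest feasible set. The proof therefore
applies to every \emph{upward monotone} family, that is, every family closed under
taking supersets.

\begin{theorem}
\label{upward.thm}
Let $f$ be monotone supermodular and let $\calF\subseteq 2^U$ be upward monotone.
Suppose we are given $B\in\calF$ such that $|B|\leqslant\beta|H|$ for all
$H\in\calF$. Then the maximum density of a nonempty member of $\calF$ can be
approximated within a factor of $1+\beta$ in polynomial time.
\end{theorem}

\noindent\emph{Knapsack Covering and Combined Constraints:}
Two applications with $\beta=1$ are the following.

\begin{theorem}
\label{apps.thm}
For monotone supermodular $f$, the maximum density can be approximated within a
factor of $2$ in polynomial time under either of these constraints:
\begin{enumerate}
\item[(a)] $\sum_{u\in S}w_u\geqslant k$, for given weights $w_u\geqslant0$ of total
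at least $k$;
\item[(b)] $A\subseteq S$ for a given set $A$, together with one or two co-matroid
constraints.
\end{enumerate}
\end{theorem}

In~\cite{cmnrs}, the factor for (a) is $3$, part (b) is proved for one matroid, and
the case of several matroids is posed as an open problem. These gains come from
computing smallest feasible sets exactly, and the same observation would also
strengthen the analysis given there.

\subsection{Related Work}

Saha, Hoch, Khuller, Raschid and Zhang~\cite{shkrz10} showed how to find the densest
subgraph containing a prescribed vertex set. The supermodular version of this
subroutine is used in~\cite{cmnrs} to handle the constraint $A\subseteq S$.
The algorithm closest to ours appears in a remark of Laekhanukit, Manurangsi and
Trabelsi~\cite{lmt26}. They solve the densest at-least-$k$ subgraph problem exactly
in time $n^{k+O(1)}$ by finding the densest superset of \emph{every} $k$-set. In
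that setting, our observation is that any \emph{one} of these $k$-sets already gives
the factor $2$. We have not found this observation in the literature.

Under the Small Set Expansion Hypothesis, no constant factor below $2$ can be
achieved in polynomial time, even for the densest at-least-$k$ subgraph
problem~\cite{manurangsi18}. See~\cite{lmt26} for the history and for hardness under
other hypotheses.

\subsection{Proof Techniques}

We commit at the outset to a smallest feasible set $B$ and optimize exactly over its
supersets, all of which are feasible. One of these supersets is the union of $B$
with an optimal solution, and it has at least half the optimal density.

Two ingredients are borrowed. The idea of charging the elements added for
feasibility to the size of the optimal solution is already
in~\cite{andersen07,cmnrs}. The densest superset is found by Dinkelbach's
iteration~\cite{dinkelbach67}, also called the discrete Newton method
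(see~\cite{ggj17} for its use with submodular functions). The bound of $n$
iterations is standard, and we include its proof.

\subsection{Organization}

Section~\ref{defs} collects the definitions and the one cited result needed for
Theorem~\ref{main.thm}, which is proved in Section~\ref{proofmain}.
Section~\ref{proofother} proves Theorems~\ref{upward.thm} and~\ref{apps.thm}.

\section{Preliminaries}
\label{defs}

\noindent\textbf{Monotone:} A set function $f$ is \emph{monotone} if
$X\subseteq Y$ implies $f(X)\leqslant f(Y)$.

\smallskip
\noindent\textbf{Supermodular:} A set function $g$ is \emph{supermodular} if
$g(X)+g(Y)\leqslant g(X\cup Y)+g(X\cap Y)$ for all $X,Y$. Equivalently, $-g$ is
submodular. We use the following classical theorem, on which~\cite{cmnrs} also
relies.

\begin{theorem}[Submodular function minimization~\cite{gls81,iff01,schrijver00}]
\label{sfm.thm}
Given a value oracle for a supermodular function $g:2^V\to\mathbb{R}$, a subset of
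$V$ maximizing $g$ can be found in strongly polynomial time.
\end{theorem}

\noindent\textbf{Matroid:} A \emph{matroid} $(U,\calI)$ consists of a nonempty
family $\calI\subseteq2^U$ of \emph{independent} sets with two properties.
\begin{enumerate}
\item (Hereditary) Every subset of an independent set is independent.
\item (Extension) If $I,J\in\calI$ and $|I|<|J|$, then $I\cup\{u\}\in\calI$ for some
$u\in J\setminus I$.
\end{enumerate}
A \emph{basis} is an inclusion-maximal independent set. By the extension property,
no independent set is larger than a basis. A basis can be found with $n$ queries:
scan $U$ once, and keep each element that preserves independence.

\section{Proof of Theorem~\ref{main.thm}}
\label{proofmain}

The algorithm is shown in Figure~\ref{algo}. It fixes $B$, and then moves to denser
and denser supersets of $B$ for as long as it can. Let $\hstar$ be an optimal
solution and let $\dstar=d(\hstar)$.

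\begin{figure}[ht]
\begin{center}
\begin{boxedminipage}{0.8\hsize}
\begin{algorithmic}
\State $B\gets$ the complement of any basis of $\calM$
\State $S\gets U$
\Loop
  \State $T\gets$ a set maximizing $f(X)-d(S)\,|X|$ over $B\subseteq X\subseteq U$
  \State \textbf{if} $f(T)\leqslant d(S)\,|T|$ \textbf{then return} $S$
         \textbf{else} $S\gets T$
\EndLoop
\end{algorithmic}
\end{boxedminipage}
\end{center}
\caption{The algorithm for {\denm}}
\label{algo}
\end{figure}

The set $S$ is replaced by $T$ only if $f(T)>d(S)|T|$. As $f(\emptyset)=0$, such a
$T$ is nonempty, and $d(T)>d(S)$. So $S$ is always a nonempty superset of $B$, and
its density strictly increases.

\begin{claim}
\label{ratio.claim}
The returned set $S$ is feasible, and $d(S)\geqslant\dstar/2$.
\end{claim}

\begin{proof}
The set $\overline{S}$ is contained in the basis $\overline{B}$, so $S$ is feasible.
The independent set $\overline{\hstar}$ is no larger than this basis, so
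$|B|\leqslant|\hstar|$. When the algorithm stops, $f(X)\leqslant d(S)|X|$ holds for
every $X\supseteq B$. Taking $X=B\cup\hstar$ and using monotonicity, we get
\begin{equation}
\label{eq:main}
f(\hstar)\;\leqslant\;f(B\cup\hstar)\;\leqslant\;d(S)\,|B\cup\hstar|
\;\leqslant\;2\,d(S)\,|\hstar|.
\end{equation}
Dividing by $2|\hstar|$ proves the claim.
\end{proof}

\begin{claim}
\label{time.claim}
The loop stops within $n$ iterations, and each iteration takes polynomial time.
\end{claim}

\begin{proof}
Every set that $S$ takes as its value maximizes $f$ among the supersets of $B$
\emph{of its own size}. This is trivial for $U$. It holds for each $T$ because the
term $d(S)|X|$ is the same for all $X$ of one size. Hence two values of $S$ with
equal size would have equal density. Since the density strictly increases, each of
the sizes $1,\dots,n$ occurs at most once.

To find $T$, maximize $g(Y)=f(B\cup Y)-d(S)|B\cup Y|$ over
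$Y\subseteq U\setminus B$. The map $Y\mapsto B\cup Y$ preserves unions and
intersections, and cardinality satisfies the supermodular inequality with equality.
So $g$ is supermodular, and Theorem~\ref{sfm.thm} applies.
\end{proof}

The two claims prove Theorem~\ref{main.thm}. \qed

\section{Proofs of Theorems~\ref{upward.thm} and~\ref{apps.thm}}
\label{proofother}

\begin{proof}[Proof of Theorem~\ref{upward.thm}]
Run the algorithm of Figure~\ref{algo} from its second line, with the given $B$.
The proof of Claim~\ref{time.claim} does not involve the matroid, so the running
time is polynomial. The output $S$ contains $B$ and therefore lies in $\calF$.
If $\hstar$ is a densest nonempty member of $\calF$, then
$|B\cup\hstar|\leqslant(1+\beta)|\hstar|$. Thus~\eqref{eq:main} holds with $1+\beta$
in place of $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apps.thm}]
Both feasible families are upward monotone. By Theorem~\ref{upward.thm} with
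$\beta=1$, it suffices to find a feasible set $B$ of minimum size.

(a) Sort the elements from heaviest to lightest, and let $B$ be the shortest prefix
of weight at least $k$. No set of $j$ elements outweighs the prefix of length $j$,
so no smaller set is feasible.

(b) A set is feasible exactly when its complement is a subset of $U\setminus A$ that
is independent in each given matroid. Let $\overline{B}$ be a largest such subset.
For one matroid, it is found by scanning $U\setminus A$ as in Section~\ref{defs}.
For two matroids, restrict both to $U\setminus A$ and use matroid intersection:
given independence oracles for two matroids on the same ground set, a largest common
independent set can be found in polynomial time~\cite[Chapter~41]{schrijver-book}.
\end{proof}

\section{Open Problems}

For three co-matroid constraints, let $B$ be the union of a smallest set satisfying
the first two and a smallest set satisfying the third. Theorem~\ref{upward.thm} then
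applies with $\beta=2$ and gives the factor $3$. We do not know whether the factor
$2$ is attainable. Our argument also does not settle the question in~\cite{cmnrs} of
combining a co-matroid constraint with dependency constraints, which have the form
``$u\in S$ implies $v\in S$''.

\end{document}
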